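# The Wyner–Ziv and Ziv–Merhav theorems under sharp mixing conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the waiting time between two independent samples of a strongly mixing source grows almost surely at the entropy rate, with no assumption on the rate of mixing. It suffices that the source is ergodic and that one strong mixing coefficient is below its maximal value 1/4; this constant is optimal. We then prove that the Ziv–Merhav estimator converges to the cross entropy for every ergodic test source when the reference source is irreducible hidden Markov, or more generally decoupled. This solves a problem of Barnfield, Grondin, Pozzoli and Raquépas. Under an integrability condition, ρ-mixing of the reference source suffices, whereas under β-mixing no consistent estimator exists. For a single source, the Ziv–Merhav theorem in probability has an exact threshold at the mixing rate 1/log g.

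## 1. Introduction

Let $\mathcal A$ be a finite alphabet, $T$ the shift on $\mathcal A^{\mathbb Z}$, and $P,Q$ stationary probability measures. Throughout, $x\sim P$ and $y\sim Q$ are independent. For a word $a$, put
$$I(a)=-\log P[a],\qquad \tau(a)=\inf\{N: a\text{ occurs in }x_1^N\}.$$
Both quantities can only increase when $a$ is extended. If $Q$ is ergodic and $I(y_1^n)/n$ converges almost surely in $[0,\infty]$, the limit is a constant, the *cross entropy* $h(Q|P)$. For $Q=P$ it is the entropy $h(P)$, by the Shannon–McMillan–Breiman theorem.

The *waiting time* is $W_n=\tau(y_1^n)$. We record the end of the match instead of its start, which does not affect exponential growth rates.

The *Ziv–Merhav parsing* cuts $y_1^N$ into phrases from left to right. Each phrase is the longest prefix of the remainder that occurs in $x_1^N$, or one letter if there is none. Let $c_N$ be the number of phrases and $Z_N=c_N\log N/N$. The problem is to determine when
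$$\text{(WZ)}\quad \tfrac1n\log W_n\to h(Q|P),\qquad\qquad \text{(ZM)}\quad Z_N\to h(Q|P).$$

The mixing coefficients of $P$ compare the past $(x_i)_{i\le -g}$ with the future $(x_i)_{i\ge1}$:

- $\alpha(g)$ is the supremum of $|P(E\cap E')-P(E)P(E')|$ over past events $E$ and future events $E'$. Always $\alpha(g)\le 1/4$.
- $\beta(g)$ is the total variation distance between the joint law and the product law.
- $\rho(g)$ is the maximal correlation.

Strong mixing means $\alpha(g)\to0$. The classical conditions satisfy $\psi\Rightarrow\varphi\Rightarrow\rho\Rightarrow\alpha$ and $\varphi\Rightarrow\beta\Rightarrow\alpha$ [5].

We also use two conditions from [2, 3]. In both, $n=|a|$ and $k_n,t_n=o(n)$.

- **(KB)** $P(\tau(a)>N)\le\exp\big(-e^{-k_n}P[a]\lfloor (N-n)/(n+t_n)\rfloor\big)$ for all $a$ and $N\ge n$.
- **(UD)** For some $t\ge0$, $P[a\xi b]\le e^{k_n}P[a]P[b]$ for all words $a,\xi,b$ with $|\xi|=t$.

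### Previous results

*Waiting times with $Q=P$.* Wyner and Ziv [19] proved (WZ) in probability for Markov chains. Convergence in probability is also known under assumptions on the mixing rate [14, 1] or on limiting entrance-time laws [8]. Shields [17] and Marton and Shields [13] treated β-mixing sources, the latter almost surely. Shields [17] constructed an ergodic source for which (WZ) fails.

*Waiting times with general $Q$.* Kontoyiannis [11] proved (WZ) for ψ-mixing $P$ and for summable φ-coefficients. Cristadoro, Degli Esposti, Jakšić and Raquépas [7] extended this to lower-decoupled and rapidly α-mixing $P$.

*Parsing.* Ziv and Merhav [20] proved (ZM) for pairs of Markov sources. Barnfield, Grondin, Pozzoli and Raquépas [2] extended it to pairs of immediately decoupled sources with exponentially small cylinders, with $P$ satisfying (KB). They posed the hidden Markov case as an open problem. Their sequels [3, 4] treat a *modified* estimator, assuming (UD) for $Q$ and a nondegeneracy condition, and leave the problem open for the original estimator.

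### New results

**Theorem 1.** *Let $Q=P$ be ergodic, with $\alpha(g)<1/4$ for some $g$. Then $\frac1n\log W_n\to h(P)$ almost surely. In particular, this holds for every strongly mixing source.*

By Shields's example, the strict inequality cannot be relaxed.

For two sources we use the following integrability condition.

- **(D)** There is a nonnegative $F\in L^1(Q)$ such that $I(y_1^n)\le\sum_{i=0}^{n-1}F(T^iy)$ for all $n$, almost surely.

**Theorem 2.** *Suppose that $P$ is ρ-mixing, or satisfies (KB), or has $\alpha(g)=O(g^{-s})$ for every $s$. Let $Q$ be any ergodic measure.*

*(a) If $h(Q|P)$ exists, then (WZ) holds almost surely.*

*(b) If moreover (D) holds or $h(Q|P)=\infty$, then (ZM) holds almost surely. Condition (D) is automatic when $Q=P$.*

*(c) If $P$ also satisfies (UD), then $h(Q|P)$ exists, equals $\lim\frac1nE_QI(y_1^n)$, and (ZM) holds almost surely. This covers every ψ-mixing $P$ and every hidden Markov $P$ with a finite irreducible hidden chain.*

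Part (c) solves the problem of [2] and contains the main theorem of [2], with no hypothesis on $Q$ beyond ergodicity. In part (a), the new case is ρ-mixing, which includes φ-mixing with no rate.

**Theorem 3.** *Let $Q=P$.*

*(a) If $\sum_g\alpha(g)/g<\infty$, then $Z_N\to h(P)$ almost surely.*

*(b) If $\alpha(g)=O(1/\log g)$, then $Z_N\to h(P)$ in probability.*

*(c) If $b(g)>0$ is nonincreasing and is not $O(1/\log g)$, there is a binary β-mixing $P$ with $\alpha\le\beta\le b$ for which $Z_N$ is not bounded in probability.*

In particular, (WZ) does not imply (ZM).

**Theorem 4.** *Let $\mathcal A=\{0,1\}$, and let $Q$ be the point mass at the zero sequence. Consider the sources $P$ for which $h(Q|P)$ exists and (D) holds.*

*(a) For every $s>0$ there is such a $P$, with $\beta(g)=O(g^{-s})$, for which (WZ) and (ZM) almost surely fail.*

*(b) No sequence of functions of $(x_1^N,y_1^N)$ converges in probability to $h(Q|P)$ for all such β-mixing $P$.*

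So, among pairs for which the cross entropy exists and (D) holds, the Ziv–Merhav estimator is consistent on the ψ-, φ- and ρ-mixing classes, and no estimator is consistent on the β- or α-mixing class. We do not determine how far (D) can be weakened in Theorem 2(b), or the exact almost sure threshold in Theorem 3.

We will use the standard lower bound [11]
$$\liminf \tfrac1n\log W_n\ge\liminf\tfrac1nI(y_1^n)\quad\text{a.s.}\tag{1}$$
It follows from Borel–Cantelli, because $P(\tau(a)\le n^{-2}/P[a])\le n^{-2}$ when $P[a]>0$, while $\tau(a)=\infty$ almost surely when $P[a]=0$.

## 2. Proof of Theorem 1

The coefficient $\alpha$ says little about a single exponentially rare word. We instead apply it to labels built from the whole set of words seen in a window. At a suitable scale, adjacent windows receive the same label with high probability, and this forces the label to be nearly deterministic.

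Fix an ergodic $P$ and $g$ with $\alpha(g)<1/4$. Write $A_Lf=\frac1L\sum_{t=0}^{L-1}f\circ T^t$. For a finitely valued measurable function $V$ of $(x_i)_{i\ge1}$, define its *defect*
$$d(V)=P(V\ne V\circ T)+\inf_U P(V\ne U),$$
where $U$ ranges over measurable functions of $(x_i)_{i\le-g}$. Any function of $(V_1,\dots,V_k)$ has defect at most $\sum_i d(V_i)$. For an event $E$, put $d(E)=d(1_E)$.

**Lemma 5.** *For every $c\in(0,1/3]$ there is $\eta>0$ such that every $V$ with $d(V)\le\eta$ takes some value with probability at least $1-c$.*

*Proof.* Otherwise there are $V_k$ with $d(V_k)\to0$ and with no such value. Some set of values of $V_k$ has probability in $[c,1-c]$: take a single value if one has probability at least $c$, and otherwise add values until the total reaches $c$. This gives $\pm1$-valued $v_k$ with $d(v_k)\to0$ and $|Ev_k|\le1-2c$.

We multiply these variables, a standard device for asymptotically invariant sequences (compare [9]). Fix a bounded $V$. Since $\|v_k-v_k\circ T\|_1\to0$, we have $E[Vv_k]-E[(A_LV)v_k]\to0$ for each $L$. By ergodicity, $A_LV\to EV$ in $L^1$. Hence $\operatorname{Cov}(V,v_k)\to0$. For $\pm1$-valued $V$ it follows that
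$$\limsup_k|E[Vv_k]|\le(1-2c)|EV|,\qquad \limsup_k d(Vv_k)\le d(V).$$

Start from $V=1$ and iterate. For any $\gamma>0$ we obtain a $\pm1$-valued $V$ with $|EV|<\gamma$ and $d(V)<\gamma$. Choose a $\pm1$-valued function $U$ of the past with $P(U\neq V)<\gamma$. Then $4\alpha(g)\ge\operatorname{Cov}(U,V)\ge1-3\gamma$, a contradiction for small $\gamma$. ∎

**Lemma 6.** *Suppose $\sum_jd(E_j)<\infty$. Put $e_j=1$ if $P(E_j)>1/2$, and $e_j=0$ otherwise. Then almost surely $1_{E_j}=e_j$ for all large $j$. In particular, $P(E_j)-e_j\to0$.*

*Proof.* Given $c$, take $\eta$ from Lemma 5 and $J$ with $\sum_{j\ge J}d(E_j)\le\eta$. For every $J'$, the vector $(1_{E_j})_{J\le j\le J'}$ takes some value with probability at least $1-c>1/2$. That value must be $(e_j)_{J\le j\le J'}$. Let $J'\to\infty$ and then $c\to0$. ∎

**Lemma 7.** *Let $f$ be a $[0,1]$-valued function of $x_1^m$, let $K\ge1$ be an integer, and let $\theta>0$. There are $u\in[\theta,2\theta]$ and an integer $L$ with $K(m+g)\le L\le2^KK(m+g)$ such that*
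$$d(\{A_Lf>u\})\le \frac4{\theta\sqrt K}.$$

*Proof.* The parallelogram law gives
$$\|A_Lf\|_2^2-\|A_{2L}f\|_2^2=\tfrac14\|A_Lf-A_Lf\circ T^{-L}\|_2^2.$$
Sum over $L=2^kK(m+g)$ with $0\le k<K$. For one of these $L$, we get $\|A_Lf-A_Lf\circ T^{-L}\|_1\le2/\sqrt K$.

A shift by $s$ changes $A_Lf$ by at most $|s|/L$. Therefore
$$\|A_Lf-A_Lf\circ T\|_1+\|A_Lf-A_Lf\circ T^{-L-m-g}\|_1\le4/\sqrt K.$$
The last shifted function depends only on $(x_i)_{i\le-g}$. A uniform $u\in[\theta,2\theta]$ separates two numbers $v,v'$ with probability at most $|v-v'|/\theta$. Averaging over $u$ proves the lemma. ∎

The next lemma is the main step. Its labels are Broder's min-wise hashes [6].

**Lemma 8.** *There is a constant $C\ge1$, depending only on $P$ and $g$, with the following property. Let $B$ be a finite set of words, and let $z\ge1$ and $L>g$ be integers. Suppose that $x_1^L$ contains at least $z$ distinct words of $B$ with probability greater than $1/4$. Then some $a\in B$ satisfies*
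$$P\big(\tau(a)\le L(1+|B|/z)^C\big)>1/2.$$

*Proof.* Take $\eta\le1$ from Lemma 5 with $c=1/16$, and put $C=64\log3/\eta$. For an interval $J$, let $S(J)$ consist of the words of $B$ occurring in $x$ within $J$, together with $z$ fixed dummy symbols.

The function $\Phi(\ell)=E\log|S([1,\ell])|$ is nondecreasing, and its total increase is at most $\Lambda=\log(1+|B|/z)$. So for some $\ell=3^kL$ with $0\le k<\lceil64\Lambda/\eta\rceil$,
$$\Phi(3\ell)-\Phi(\ell)\le\eta/64.$$
Note that $\ell\le Le^{C\Lambda}$.

The intervals
$$J_0=[1,\ell],\qquad J_1=[2,\ell+1],\qquad J_2=[1-g-\ell,-g]$$
have length $\ell$ and lie in $J=[2-2\ell,\ell+1]$, which has length $3\ell$. Choose a uniformly random total order $\pi$ on $B$ and the dummies. Let $V_\pi(J')$ be the first element of $S(J')$. For fixed $x$, the probability over $\pi$ that $V_\pi(J_i)\ne V_\pi(J)$ is
$$1-\frac{|S(J_i)|}{|S(J)|}\le\log|S(J)|-\log|S(J_i)|.$$
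By stationarity, its mean over $x$ is at most $\eta/64$.

Comparing $J_0$ with $J_1$ and with $J_2$ gives $E_\pi\, d(V_\pi(J_0))\le\eta/16$. Thus for at least $15/16$ of the orders, $V_\pi(J_0)$ has defect at most $\eta$, and so takes some value with probability at least $15/16$.

Suppose that $P(\tau(a)\le\ell)\le1/2$ for every $a\in B$. Then this value must be a dummy. Consequently
$$E\,\frac{|S(J_0)\cap B|}{|S(J_0)|}=E_\pi P(V_\pi(J_0)\in B)\le\frac18.$$
But by hypothesis the fraction on the left is at least $1/2$ with probability greater than $1/4$. This is a contradiction. ∎

*Proof of Theorem 1.* Write $h=h(P)$. By (1), only the upper bound is needed. We use the Ornstein–Weiss theorem [15; 18, §II.5]: for every ergodic source, the return time $R_n=\inf\{t\ge1:x_{t+1}^{t+n}=x_1^n\}$ satisfies $\frac1n\log R_n\to h$ almost surely.

Fix $\varepsilon\in(0,1)$ and put $\delta=\varepsilon/(2C)$. Let $n$ run through the large terms of the sequence $n_j=\lceil(1+\varepsilon)^j\rceil$. Every negative power of $n$ is summable along this sequence. Define
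$$B_n=\{a\in\mathcal A^n:\ P[a]\ge e^{-n(h+\delta)},\ \ P(\tau(a)\le e^{n(h+3\varepsilon)})\le1/2\},$$
$$M=\lceil e^{n(h-\delta)}\rceil,\qquad f_n=1\{x_1^n\in B_n,\ R_n\ge M\}.$$

Apply Lemma 7 to $f_n$ with $m=M+n$, $K=\lfloor\varepsilon n\rfloor$ and $\theta=n^{-1/4}$. For large $n$ we obtain $M\le L\le e^{n(h+\varepsilon)}$ and an event $E_n=\{A_Lf_n>u\}$ with $d(E_n)=O(n^{-1/4})$.

*Step 1: $P(E_n)\le1/4$ for large $n$.* On $E_n$, more than $\theta L$ times $t\in[0,L)$ satisfy $f_n\circ T^t=1$. Two such times carrying the same $n$-word are at least $M$ apart, so each word accounts for at most $2L/M$ of them. Hence $x_1^{L+n}$ contains at least $z=\lceil\theta M/2\rceil$ distinct words of $B_n$.

Since $|B_n|\le e^{n(h+\delta)}$, we have $|B_n|/z\le2n^{1/4}e^{2\delta n}$. For large $n$, therefore,
$$(L+n)(1+|B_n|/z)^C\le e^{n(h+3\varepsilon)}.$$
If $P(E_n)>1/4$, Lemma 8 would contradict the definition of $B_n$.

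*Step 2: almost surely $x_1^n\notin B_n$ eventually.* By Step 1 and Lemma 6, almost surely $A_Lf_n\le2\theta$ eventually.

Let $H_n=\{f_n=1,\ A_Lf_n\le2\theta\}$. At most $2\theta L$ times $t\in[0,L)$ satisfy $T^tx\in H_n$, because all of them are counted in the average that starts at the first one. By stationarity, $P(H_n)\le2\theta$, which is summable. Hence almost surely $f_n=0$ eventually. The Ornstein–Weiss theorem gives $R_n\ge M$ eventually, which proves the claim.

*Step 3: from probability $1/2$ to probability one.* By Step 2 and the Shannon–McMillan–Breiman theorem, almost every $y$ satisfies
$$P\big(\tau(y_1^n)\le m\big)>1/2,\qquad m=\lfloor e^{n(h+3\varepsilon)}\rfloor,$$
for all large $n$ in our sequence. Fix such a $y$.

Apply Lemma 7 to $f'_n=1\{\tau(y_1^n)\le m\}$ with $K=\lfloor\varepsilon n\rfloor$ and $\theta=1/8$. The resulting events $E'_n=\{A_{L'}f'_n>u'\}$ have summable defects, and $P(E'_n)\ge Ef'_n-u'>1/4$. By Lemma 6, $E'_n$ occurs eventually for almost every $x$. On $E'_n$, for large $n$,
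$$W_n\le L'+m\le e^{n(h+4\varepsilon)}.$$

Finally, $W_n$ is nondecreasing and $n_{j+1}/n_j\to1+\varepsilon$. Along all integers we get $\limsup\frac1n\log W_n\le(1+\varepsilon)(h+4\varepsilon)$. Let $\varepsilon\to0$. ∎

## 3. From waiting times to parsings

In this section $x$ is an arbitrary fixed sequence and $Q$ is ergodic. Let $w_-$ and $w_+$ be the lower and upper limits of $\frac1n\log W_n$. They do not increase when $y$ is shifted, so they are $Q$-almost surely constant.

We use only two properties of the parsing.

- **(P1)** Each phrase with its last letter deleted occurs in $x_1^N$.
- **(P2)** Each phrase but the last, extended by the next letter of $y$, does not occur in $x_1^N$.

The modified parsing of [3] has both properties, so our positive results also hold for the modified estimator. Let $S_N(\kappa)$ count the phrases, other than the last, of length less than $\kappa\log N$.

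**Proposition 9.** *The following hold for $Q$-almost every $y$.*

*(i) If $0<s<w_-$, the phrases longer than $(\log N)/s$ cover $o(N)$ letters. If $s>w_+$, the phrases shorter than $(\log N)/s$ cover $o(N)$ letters.*

*(ii) We have $\liminf Z_N\ge w_-$, and $\limsup\,(c_N-S_N(\kappa))\frac{\log N}N\le w_+$ for every $\kappa>0$.*

*(iii) Suppose a nonnegative $F\in L^1(Q)$ satisfies $\log W_n\le\sum_{i=0}^{n-1}F\circ T^i$ for all $n$, almost surely. Then $\limsup Z_N\le w_+$.*

We apply the ergodic theorem to sets of uniform convergence. This is the idea behind Maker's theorem, which was used for averages of match lengths in [12].

*Proof.* (i) First let $s<s'<w_-$ and
$$G_m=\{y:\log W_n>s'n\text{ for all }n\ge m\}.$$
Call a position $i$ *bad* if $T^{i-1}y\notin G_m$. Bad positions have density $1-Q(G_m)$, which tends to zero as $m\to\infty$.

Put $\ell=\lceil(\log N)/s'\rceil$, and take $N$ so large that $\ell\ge m$. By (P1), the first $k-\ell$ positions of a phrase of length $k>(\log N)/s$ are bad. For large $N$, we have $k-\ell\ge\gamma k$ with $\gamma=(1-s/s')/2$. So these phrases cover at most $\gamma^{-1}$ times as many letters as there are bad positions in $[1,N]$. Let $N\to\infty$ and then $m\to\infty$.

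Next let $w_+<s'<s$, and define bad positions using
$$G_m=\{y:\log W_n\le s'n\text{ for all }n\ge m\}.$$
Put $\ell=\lfloor(\log N)/s'\rfloor$ and $k=\lceil(\log N)/s\rceil$, with $N$ large. Suppose a phrase, other than the last, starts at $i>\ell$ and is shorter than $(\log N)/s$. By (P2), $y_i^{i+k-1}$ does not occur in $x_1^N$. Hence every position in $[i+k-\ell,i]$ is bad.

Each position $t$ of this phrase therefore has at least $\gamma\ell$ bad positions in $(t-\ell,t]$, where now $\gamma=(1-s'/s)/2$. By double counting, the number of such $t\le N$ is at most $\gamma^{-1}$ times the number of bad positions in $[1,N]$. The short phrases we excluded cover $O(\log N)$ letters. Conclude as before.

(ii) For $0<s<w_-$, part (i) gives $c_N\ge s(N-o(N))/\log N$. For $s>w_+$, it gives
$$c_N-S_N(\kappa)\le1+\frac{sN}{\log N}+\frac{o(N)}{\kappa\log N}.$$

(iii) Write $F_t=F(T^{t-1}y)$. Extend a phrase counted by $S_N(\kappa)$ by one letter. The result has at most $2\kappa\log N$ positions. By (P2) and the hypothesis, the sum of $F_t$ over these positions exceeds $\log N$. So the terms with $F_t>1/(4\kappa)$ contribute at least $\frac12\log N$.

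Each position lies in at most two extended phrases. Hence
$$S_N(\kappa)\frac{\log N}N\le\frac4N\sum_{t=1}^NF_t1\{F_t>1/(4\kappa)\}\longrightarrow4E_Q[F;\,F>1/(4\kappa)].$$
Let $\kappa\to0$ and use (ii). ∎

**Remark.** Let $M_N$ be a median, over $t\le N$, of the length of the phrase containing $t$. By (i), $(\log N)/M_N\to h(Q|P)$ almost surely whenever (WZ) holds almost surely. This variant of the estimator needs neither (D) in Theorem 2 nor a rate in Theorem 3.

## 4. Proof of Theorem 2

We first record a block inequality. Let an event of probability $p>0$ depend on an interval of coordinates. Take $k$ translates of it whose intervals are separated by gaps of $m$ letters. The probability $q_k$ that none of them occurs satisfies $q_{k+1}\le(1-p)q_k+\alpha(m)$. Thus
$$q_k\le e^{-pk}+\frac{\alpha(m)}p\le\frac{1/k+\alpha(m)}p.\tag{2}$$

**Lemma 10.** *Let $P$ be as in Theorem 2, and let $\varepsilon>0$. For almost every $x$ there is a finite constant $C_{x,\varepsilon}$ such that, for all words $a$,*
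$$\log\tau(a)\le(1+\varepsilon)I(a)+\varepsilon|a|+C_{x,\varepsilon}.\tag{3}$$

*Proof.* Let $n=|a|$, $p=P[a]>0$ and $R=e^n/p$. It suffices to prove that, for all large $n$,
$$P(\tau(a)>R^\varepsilon/p)\le2/R.\tag{4}$$
Indeed, $\sum_a1/R=\sum_ne^{-n}<\infty$, so Borel–Cantelli gives (3) with finitely many exceptions. These can be absorbed into the constant: every word of positive probability has arbitrarily long extensions of positive probability, and hence has finite $\tau$.

Under (KB), the left side of (4) is at most $\exp(-R^{\varepsilon/2})$ for large $n$.

If $\alpha$ decays faster than every power, use (2) with $m=\lceil R^{\varepsilon/2}\rceil$ and $k=\lceil(\log R)/p\rceil$. For large $n$, we have $k(n+m)\le R^\varepsilon/p$ and $q_k\le1/R+R\alpha(m)\le2/R$.

If $P$ is ρ-mixing, fix $r\in(0,1/2)$ and $g$ with $\rho(g)\le r$. Put $\ell_k=2^k(n+g)-g$ and $u_k=P(\tau(a)>\ell_k)$. Since $\ell_{k+1}=2\ell_k+g$,
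$$u_{k+1}\le u_k^2+ru_k(1-u_k).\tag{5}$$
As long as $u_{k+1}>0$, this implies
$$\frac{1-u_{k+1}}{u_{k+1}}\ge\frac{1+(1-r)u_k}{r+(1-r)u_k}\cdot\frac{1-u_k}{u_k}\ge(2-r)\frac{1-u_k}{u_k}.$$
Since $u_0=1-p$, we get $u_k\le(2-r)^{-k}/p$. Once $u_k\le r$, (5) gives $u_{k+1}\le2ru_k$. It follows that $u_k\le1/R$ for
$$k=\Big\lceil\frac{\log(1/(rp))}{\log(2-r)}\Big\rceil+\Big\lceil\frac{\log R}{\log(1/(2r))}\Big\rceil.$$
For this $k$, we have $\ell_k\le4(n+g)(rp)^{-\sigma}R^{\sigma'}$, where $\sigma=\log2/\log(2-r)$ and $\sigma'=\log2/\log(1/(2r))$. As $r\to0$, $\sigma\to1$ and $\sigma'\to0$. So $\ell_k\le R^\varepsilon/p$ for a small fixed $r$ and all large $n$. ∎

**Part (a)** follows from (1) and (3).

**Part (b).** Proposition 9(ii) gives $\liminf Z_N\ge h(Q|P)$, which settles the infinite case. Under (D), inequality (3) with $\varepsilon=1$ verifies the hypothesis of Proposition 9(iii) with the function $2F+1+C_{x,1}$. Fubini's theorem gives (ZM).

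If $Q=P$, take $F=\sup_{n\ge1}I(y_{1-n}^{1+n})/n$. This function is integrable, since $P(F>\lambda)\le\sum_n|\mathcal A|^{2n+1}e^{-\lambda n}$. Also $I(y_1^n)\le nF(T^iy)$ for each $0\le i<n$. Averaging over $i$ gives (D).

**Part (c).** Under (UD), the gapped subadditive ergodic theorem [16; 3, §3.1] shows that $I(y_1^n)/n$ converges almost surely to $\lim\frac1nE_QI(y_1^n)\in[0,\infty]$. (If some word has $Q[a]>0=P[a]$, both limits are trivially infinite.) It remains to prove (D) when the limit is finite.

Let $J(w)$ be the maximum of $\sum_iI(a^{(i)})$ over all ways of cutting $w$ into words $a^{(i)}$. Then $J(ww')\ge J(w)+J(w')$.

Choose $C'$ with $k_n\le C'n$. Given a cutting, group the pieces by their index modulo $t+1$. Successive pieces in a group are separated by at least $t$ letters. Repeated use of (UD) shows that the sum of $I$ over one group is at most $I(w)+C'|w|$. Hence
$$J(w)\le(t+1)(I(w)+C'|w|),\qquad\text{so}\qquad\sup_n\tfrac1nE_QJ(y_1^n)<\infty.$$
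Kingman's decomposition theorem [10] states that an integrable superadditive process with this bound is dominated by the Birkhoff sums of an integrable function. Since $I\le J$, (D) follows.

Every ψ-mixing measure is ρ-mixing and satisfies (UD).

Finally, let $P$ be hidden Markov, with an irreducible hidden chain on $v$ states and stationary law $\pi$. Write $P_s[a]$ for the probability of emitting $a$ from state $s$. Then
$$P[ab]\le P[a]\max_sP_s[b]\le P[a]P[b]/\min_s\pi_s,$$
which is (UD). Given $a$, choose $s$ with $P_s[a]\ge P[a]$. From any state, the chain reaches $s$ within $v$ steps with probability at least some fixed $c>0$. So, conditionally on the past, each block of $|a|+v$ letters contains $a$ with probability at least $cP[a]$. This gives (KB). ∎

## 5. Proof of Theorem 3(a) and (b)

Here $Q=P$ is strongly mixing, so Section 2 applies. Put
$$\omega(t)=4\big(\alpha(m)+1/m\big),\qquad m=\lfloor e^{t/6}\rfloor.$$

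**Lemma 11.** *There is a constant $C_1$ such that $(P\otimes P)(\log W_n>t)\le\omega(t)$ whenever $t\ge C_1n$.*

*Proof.* With $g$ and $C$ as in Lemma 8, choose $C_1$ so that $t\ge C_1n$ implies $m\ge\max\{g+1,\,n,\,(1+|\mathcal A|^n)^C\}$. Let
$$B=\{a\in\mathcal A^n:P(\tau(a)\le m^4)\le1/2\},\qquad p=P(x_1^n\in B).$$

By Lemma 8 with $z=1$ and $L=m^3$, the string $x_1^{m^3}$ contains no word of $B$ with probability at least $3/4$. Since $m(n+m)\le m^3$, inequality (2) with $k=m$ gives $p\le\frac43(1/m+\alpha(m))$.

For $a\notin B$, apply (2) to the event $\{\tau(a)\le m^4\}$. Since $m(m^4+m)\le m^6$, we get $P(\tau(a)>m^6)\le2(1/m+\alpha(m))$. Add the two bounds and use $m^6\le e^t$. ∎

**Part (a).** The hypothesis says that $\int_0^\infty\omega<\infty$. For $r\ge0$, put $Y_r=\log\tau(y_{1-2^r}^{1+2^r})$, and let $F=\sup_r2^{1-r}Y_r$. The word defining $Y_r$ has length at most $3\cdot2^r$. By Lemma 11,
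$$EF\le6C_1+\sum_{r\ge0}2^{1-r}E(Y_r-3C_12^r)_+\le6C_1+4\int_0^\infty\omega<\infty.$$
Thus $F$ is integrable in $y$ for almost every $x$.

Given $n$, choose $r$ with $n\le2^r<2n$. For each $0\le i<n$,
$$\log W_n\le Y_r(T^iy)\le nF(T^iy).$$
Averaging over $i$ verifies the hypothesis of Proposition 9(iii). Theorem 1 and Proposition 9 now give the result.

**Part (b).** Put $\kappa=1/(3C_1)$. By Theorem 1 and Proposition 9(ii), it suffices to show that $S_N(\kappa)\log N/N\to0$ in probability.

Let $n=\lceil\kappa\log N\rceil$, and let $X_N$ count the $t\in[1,N]$ for which $y_{t-n}^{t+n}$ does not occur in $x_1^N$. For large $N$, Lemma 11 gives
$$EX_N\le N\omega(\log N)=O(N/\log N).$$
By (P2), every position of a phrase counted by $S_N(\kappa)$ is counted by $X_N$.

Fix $k$. With probability tending to one, $x_1^N$ contains all words of positive probability and length at most $k$. Then every phrase but the last has length at least $k$, so $S_N(\kappa)\le X_N/k$. Apply Markov's inequality and let $k\to\infty$. ∎

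## 6. The counterexamples

All three come from one construction. For $j,m\ge1$, the word $1(0^j1)^m$ has length $D_{j,m}=(j+1)m+1\le(j+2)m$. Choose rates $r_{j,m}\ge0$ with $\sum r_{j,m}D_{j,m}\le1/4$.

Independently for each $(j,m,t)$, with probability $r_{j,m}$, place a copy of this word starting at site $t\in\mathbb Z$. Call it a *burst* of index $j$. Almost surely each site is covered by finitely many bursts. Let $x_s$ be the letter supplied by the lexicographically largest $(j,m,t)$ covering $s$, or $1$ if there is none. This defines a stationary $P$, with the following properties.

*Mixing.* Deleting the bursts that start at or before $-g$ makes the future independent of the past. It changes the future only if one of those bursts reaches site 1. Hence
$$\beta(g)\le2\sum_{D_{j,m}>g}r_{j,m}D_{j,m}.\tag{6}$$
In particular, $P$ is β-mixing.

*Runs of zeros.* A burst that supplies a zero also covers both neighbouring sites. So adjacent zeros come from the same burst, and every occurrence of $0^n$ comes from a burst of index at least $n$. The expected number of such bursts meeting $[1,N]$ is at most
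$$\sum_{j\ge n}\sum_mr_{j,m}(N+D_{j,m}).\tag{7}$$

*Cylinder probabilities.* With $\mu_j=\sum_mm\,r_{j,m}$,
$$\mu_n/2\le P[0^n]\le\sum_{j\ge n}j\mu_j.\tag{8}$$
The upper bound is a union bound. For the lower bound, sum over the disjoint events that a given burst of index $n$ puts $0^n$ on $[1,n]$ and no other burst of index at least $n$ meets $[1,n]$. By (7), the second requirement has probability at least $1/2$.

Below, unspecified rates are zero and $c>0$ is a sufficiently small constant.

### Proof of Theorem 3(c)

We may assume $b\le1$. Since $b$ is nonincreasing and $b(g)\log g$ is unbounded, we can choose $m_j$ so that $D_j=D_{j,m_j}$ increases and $b(D_j)\log D_j\ge4^j$. Define $r_j=r_{j,m_j}$ by
$$r_jD_j=2^{-j-2}b(D_j).$$
Then $r_{j+1}\le r_j/2$, and (6) gives $\beta\le b$.

Let $j\ge2$ and $N=\lfloor2/r_j\rfloor$. By (7), the expected number of bursts of index at least $j$ meeting $[1,N]$ is at most 5. So with probability at least $e^{-10}$ there is none.

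A burst of index $j$ has at least $1/r_j$ possible positions inside $[1,N]$. So with probability at least $e^{-10}$, one lies inside $[1,N]$ and no other burst of index at least $j$ meets that interval.

With probability at least $e^{-20}$, the first event holds for $x$ and the second for $y$. Then $y_1^N$ contains $m_j$ disjoint copies of $0^j$, and $x_1^N$ contains none. Each copy contains a phrase boundary, so $c_N\ge m_j$ and
$$Z_N\ge\frac{r_jD_j\log D_j}{2(j+2)}\ge\frac{2^{j-3}}{j+2}\longrightarrow\infty.\qquad∎$$

### Proof of Theorem 4(a)

Put $\delta=1/(s+1)$, $m_j=\lceil e^{\delta j}\rceil$ and $r_{j,m_j}=ce^{-j}/m_j$. Since $\sum r_{j,m}D_{j,m}^{1+s}<\infty$, (6) gives $\beta(g)=O(g^{-s})$. By (8), $h(Q|P)=1$ and (D) holds with a constant $F$. By (7),
$$P(W_n\le e^{(1+\delta/2)n})=O(e^{-\delta n/2}+ne^{-n}).$$
So almost surely $w_-\ge1+\delta/2$, and Proposition 9(ii) gives $\liminf Z_N\ge1+\delta/2$. ∎

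### Proof of Theorem 4(b)

Suppose that $\hat h_N$ is such a sequence of estimators. We choose integers $m_j\ge2$ inductively, starting with $m_1=2$. Let $P_k$ have the rates
$$r_{j,1}=ce^{-2j}\quad(j\ge1),\qquad r_{j,m_j}=ce^{-j}/m_j\quad(j\le k).$$
By (8), $h(Q|P_k)=2$ and (D) holds. Choose $N_k>m_k$ with $P_k(\hat h_{N_k}>3/2)\ge3/4$, and set $m_{k+1}=N_k$.

Let $P$ have these rates for all $j$. It is β-mixing, (D) holds, and $h(Q|P)=1$.

We obtain $P_k$ from $P$ by deleting the bursts of type $(j,m_j)$ with $j>k$. For these, $m_j\ge N_k$. The probability that a deleted burst meets $[1,N_k]$ is therefore at most $c\sum_{j>k}(j+3)e^{-j}$, which tends to zero. Hence $P(\hat h_{N_k}>3/2)\ge1/2$ for large $k$, contradicting convergence to 1. ∎

The degeneracy of $Q$ in Theorem 4 is inessential. Pair each letter of both sources with an independent coin toss of sufficiently small positive entropy. The same proofs then apply with an i.i.d. test source of positive entropy.
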